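\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of homogenization for porous medium type equations]
{A Short Proof of Homogenization for\\ Degenerate Porous Medium Type Equations\\ in Algebras with Mean Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frid and Silva homogenized the equation $u_t=\Delta f(x,\frac{x}{\ve},u)$, with strong correctors, in two settings: ergodic algebras with well-prepared initial data, and regular algebras on bounded domains with general initial data. We give one elementary proof of both theorems. Classical energy estimates make the pressures strongly compact, however $f$ depends on the space variable, and monotonicity then identifies the limit and the corrector. The domain may be any open set, the data need not be well prepared, and the algebra need not be ergodic.
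\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

We study the limit, as $\ve\to0$, of the porous medium type equation
\begin{equation}\label{e:eq}
u_t=\Delta f(x,\tfrac{x}{\ve},u),\qquad (x,t)\in Q:=\Om\times(0,\infty),
\end{equation}
where $\Om\subseteq\R^n$ is open. The pressure function $f(x,y,\cdot)$ is nondecreasing and locally Lipschitz, and tends to $\pm\infty$ at $\pm\infty$, uniformly in $(x,y)$. As a function of $y$ it belongs to an algebra with mean value $\cA$, for instance the periodic or the almost periodic functions. Frid and Silva \cite{FS} treat two classes.
\begin{itemize}
\item Type~1: $f(x,y,\cdot)$ is strictly increasing, as in the porous medium equation.
\item Type~2: $f=h(x,y)F(u)+S(x,y)$, where $F$ has flat parts, as in the Stefan problem, and certain level sets built from $h$ and $S$ are null.
\end{itemize}
The initial and boundary conditions are
\begin{equation}\label{e:data}
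u(x,0)=u_0(x,\tfrac{x}{\ve}),\qquad f(x,\tfrac{x}{\ve},u)=\beta(x)\quad\text{on }\partial\Om\times(0,\infty).
\end{equation}
The theorems of \cite{FS} are stated for $\beta=0$, and steady $\beta$ is indicated there as an extension.

Let $g(x,y,\cdot)$ be the right-continuous inverse of $f(x,y,\cdot)$, let $\bar g$ be its average in $y$, and let $\bar f(x,\cdot)$ be the inverse of $\bar g(x,\cdot)$. Let $\bar u_0$ be the average of $u_0$ in $y$. The homogenized problem is
\begin{equation}\label{e:hom}
\bar u_t=\Delta\bar f(x,\bar u),\qquad \bar u(x,0)=\bar u_0(x),\qquad \bar f(x,\bar u)=\beta\quad\text{on }\partial\Om\times(0,\infty).
\end{equation}
The two main theorems of \cite{FS} assert that the entropy solutions $u_\ve$ of \eqref{e:eq}--\eqref{e:data} converge weak star in $L^\infty(Q)$ to $\bar u$, and that
\begin{equation}\label{e:corr}
u_\ve-g\bigl(x,\tfrac{x}{\ve},\bar f(x,\bar u)\bigr)\to0\quad\text{in }L^1_\loc .
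\end{equation}
Theorem~6.1 there allows unbounded domains and any ergodic algebra, but needs well-prepared data, $u_0(x,y)=g(x,y,\phi_0(x))$. Its proof uses two-scale Young measures and doubling of variables. Theorem~7.1 allows any $u_0\in L^\infty(\Om;\cA)$, but needs a bounded domain and a regular algebra. Its proof uses viscosity solutions, followed by Young measures for the corrector.

Our Theorem~\ref{T:main} contains both statements, as Corollary~\ref{C:FS} verifies, and has none of these restrictions. It applies to arbitrary weak solutions, and it proves the existence and uniqueness of $\bar u$ along the way. The null level set condition is needed for the corrector, but not for weak convergence with data in $L^\infty(\Om;\cA)$. Two uniformity requirements in $y$ that are implicit in \cite{FS} are made explicit here; Remark~\ref{R:reading} shows that the statements there need them.

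The proof works with the pressure $v_\ve=f(x,\frac{x}{\ve},u_\ve)$. The maximum principle and the energy estimate bound $v_\ve$ and $\nabla v_\ve$. Since $f$ is independent of $t$, the increments of a solution between two times satisfy
$$
|v_\ve(t+h)-v_\ve(t)|^2\le L\,\bigl(u_\ve(t+h)-u_\ve(t)\bigr)\bigl(v_\ve(t+h)-v_\ve(t)\bigr),
$$
and the equation controls the integral of the right-hand side. No derivative of $f$ in $x$ or $y$ appears, so the $v_\ve$ are strongly compact. If $v$ is a limit, then outside a small set $u_\ve$ lies between $g(x,\frac{x}{\ve},v-3\delta)$ and $g(x,\frac{x}{\ve},v+3\delta)$, for any fixed $\delta>0$. Averaging these bounds gives both \eqref{e:hom} and \eqref{e:corr}. We use no entropy inequalities, Young measures, two-scale convergence, cell problems or viscosity solutions.

The estimates themselves are classical, and we prove them in full. The convexity argument for the energy inequality and the estimate of time translates come from Alt and Luckhaus \cite{AL}. Their use for a Lipschitz nondecreasing pressure, with Kolmogorov's theorem, is familiar from finite volume analysis \cite{EGHN}; see \cite{ACM} for an account. The time-integrated test function in the uniqueness proof is Oleinik's; see \cite[Chapter~5]{Va}. Compactness of the pressure is also used in \cite[Theorem~5.4]{FS}, for viscous approximations of type~1 equations. Our contribution is to observe that these tools, with the monotone bounds above, suffice for the whole homogenization theorem.

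Periodic homogenization of the Stefan problem goes back to Damlamian \cite{Da}. Visintin \cite{Vi} and Frid, Silva and Versieux \cite{FSV} treat more general Stefan problems by two-scale methods. The Young measure approach to \eqref{e:eq} is due to Ambrosio, Frid and Silva \cite{AFS}. Patrizi \cite{Pa} gave a different proof through a kinetic formulation, in the stationary ergodic setting on $\R^n$, for strictly increasing $f$ and well-prepared data. For homogenization of other equations in nonergodic algebras, see Woukeng \cite{Wo}.

Section~\ref{S:2} collects the little we need about algebras with mean value. Section~\ref{S:3} proves the estimates and uniqueness for a fixed pressure function. Section~\ref{S:4} states and proves the homogenization theorem.

\section{Algebras with Mean Value}\label{S:2}

We write $\wto$ for weak star convergence in $L^\infty$. The following notion is due to Zhikov and Krivenko \cite{ZK}.

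\begin{definition}
A function $a\in L^\infty(\R^n)$ has \emph{mean value} $M(a)\in\R$ if $a(\frac{x}{\ve})\wto M(a)$ as $\ve\to0$. An \emph{algebra with mean value} is a closed, translation invariant algebra $\cA$ of bounded uniformly continuous real functions on $\R^n$ which contains the constants and whose elements all have mean values.
\end{definition}

The Gelfand and Riesz representation theorems give a compact Hausdorff space $\cK$, a map $\R^n\to\cK$ with dense range, and a Radon probability measure $\mm$ on $\cK$, such that restriction to $\R^n$ identifies $C(\cK)$ isometrically with $\cA$ and
$$
M(a)=\int_\cK a\,d\mm\qquad(a\in\cA);
$$
see \cite[Theorem~4.1]{AFS}. We make this identification, and write $y$ for points of $\R^n$ and $z$ for points of $\cK$. By density, identities and non-strict inequalities between continuous functions pass from $\R^n$ to $\cK$.

As usual, $L^\infty(\Om;\cA)$ consists of the essentially bounded maps $\Om\to\cA$ which are strongly measurable, that is, a.e.\ limits of simple functions.

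\begin{lemma}\label{L:mean}
If $a\in L^\infty(\Om;\cA)$, then $a(x,\frac{x}{\ve})$ is measurable and $a(x,\frac{x}{\ve})\wto M(a(x,\cdot))$ in $L^\infty(\Om)$.
\end{lemma}

\begin{proof}
For simple functions this is the definition of the mean value. In general, choose uniformly bounded simple functions $a_j$ with $e_j(x):=\|a_j(x,\cdot)-a(x,\cdot)\|_\infty\to0$ a.e. Replacing $a$ by $a_j$ changes both $a(x,\frac{x}{\ve})$ and $M(a(x,\cdot))$ by at most $e_j(x)$, for every $\ve$. Finally, $\int_\Om e_j|\phi|\,dx\to0$ for each $\phi\in L^1(\Om)$.
\end{proof}

\section{Estimates for a porous medium type equation}\label{S:3}

This section concerns the problem
\begin{equation}\label{e:P}
u_t=\Delta f(x,u)\ \text{ in }Q,\qquad u(\cdot,0)=u_0,\qquad f(x,u)=\beta\ \text{ on }\partial\Om\times(0,\infty).
\end{equation}
A \emph{cutoff} is a nonnegative Lipschitz function on $\R^n$ with compact support. We assume that $u_0,\beta\in L^\infty(\Om)$ and that $\zeta\beta\in H^1(\Om)$ for every cutoff $\zeta$. To handle unbounded domains we use
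$$
\omega(x):=e^{-|x|},\qquad \zeta_j:=(\omega-\tfrac1j)^+ .
$$
The $\zeta_j$ are cutoffs, $\zeta_j\uparrow\omega$, and $|\nabla\zeta_j|\le\omega$.

\begin{definition}
A function $f:\Om\times\R\to\R$, measurable in $x$ and nondecreasing in $u$, is a \emph{pressure function} if:
\begin{enumerate}
\item[\bf(P1)] for each $r>0$, $f(x,\cdot)$ is Lipschitz on $[-r,r]$, with a constant $L_r>0$ independent of $x$;
\item[\bf(P2)] $f(x,u)\to\pm\infty$ as $u\to\pm\infty$, uniformly in $x$.
\end{enumerate}
\end{definition}

Such an $f$ is bounded on each $\Om\times[-r,r]$, because $f(x,\cdot)$ has a zero in a fixed interval. Moreover, for $|u_1|,|u_2|\le r$,
\begin{equation}\label{e:key}
|f(x,u_1)-f(x,u_2)|^2\le L_r\,(u_1-u_2)\bigl(f(x,u_1)-f(x,u_2)\bigr).
\end{equation}

\begin{definition}\label{D:weak}
A function $u\in L^\infty(Q)$, with \emph{pressure} $v:=f(x,u)$, is a \emph{weak solution} of \eqref{e:P} if $\zeta(v-\beta)\in L^2(0,T;H^1_0(\Om))$ for all cutoffs $\zeta$ and all $T>0$, and
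\begin{equation}\label{e:weak}
\int_Q(u\varphi_t-\nabla v\cdot\nabla\varphi)\,dx\,dt+\int_\Om u_0\,\varphi(x,0)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\Om\times\R)$.
\end{definition}

Set $u(t)=u_0$ and $v(t)=0$ for $t\le0$. Take $\varphi=\eta(t)\phi(x)$ in \eqref{e:weak}, with $\phi$ in a countable dense set. This shows that, for all $s,t\in\R$ outside a null subset of $(0,\infty)$,
\begin{equation}\label{e:id}
\int_\Om\bigl(u(t)-u(s)\bigr)\phi\,dx=-\int_\Om\Bigl(\int_s^t\nabla v\,d\tau\Bigr)\cdot\nabla\phi\,dx
\end{equation}
for every $\phi\in H^1_0(\Om)$ with bounded support. Everything in this section follows by choosing $\phi$ in \eqref{e:id}. We omit $dx$ and $dt$ when the meaning is clear.

\begin{lemma}[Energy inequality]\label{L:energy}
Let $u$ be a weak solution. Let $B(x,r)$ be measurable in $x$, convex and $C^1$ in $r$, and bounded for bounded $r$. Suppose that $p:=B_r(x,u)$ satisfies $\zeta p\in L^2(0,T;H_0^1(\Om))$ for all cutoffs $\zeta$ and all $T$. Then, for each cutoff $\zeta$ and a.e.\ $T>0$,
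$$
\int_\Om\zeta^2B(x,u(T))+\int_0^T\!\!\int_\Om\nabla v\cdot\nabla(\zeta^2p)\le\int_\Om\zeta^2B(x,u_0).
$$
\end{lemma}

\begin{proof}
By convexity, $B(x,u(t))-B(x,u(t-h))\le p(t)\,(u(t)-u(t-h))$. Multiply by $\zeta^2/h$, use \eqref{e:id} with $\phi=\zeta^2p(t)$, and integrate over $0<t<T$:
$$
\frac1h\int_{T-h}^T\int_\Om\zeta^2B(x,u)-\int_\Om\zeta^2B(x,u_0)
\le-\int_0^T\!\!\int_\Om\Bigl(\frac1h\int_{t-h}^t\nabla v\,d\tau\Bigr)\cdot\nabla(\zeta^2p).
$$
Let $h\downarrow0$. The averages of $\nabla v$ converge to $\nabla v$ in $L^2$ on bounded subsets of $Q$, and the first term converges at Lebesgue points $T$.
\end{proof}

\begin{lemma}[A priori estimates]\label{L:est}
Let $u$ be a weak solution. Choose $K$ with $|\beta|\le K$ and $|f(x,u_0)|\le K$, and then $R$ with $f(x,-R)<-K$ and $f(x,R)>K$ for all $x$. Then
\begin{equation}\label{e:max}
|v|\le K,\qquad|u|\le R\qquad\text{a.e.\ in }Q.
\end{equation}
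Moreover, for $\rho,T>0$, $0<h<1$ and $\Om_\rho:=\Om\cap\{|x|<\rho\}$,
\begin{equation}\label{e:est}
\int_0^T\!\!\int_{\Om_\rho}|\nabla v|^2\le C,\qquad
\int_0^T\!\!\int_{\Om_\rho}|v(t+h)-v(t)|^2\le Ch,
\end{equation}
where $C$ depends only on $n,\rho,T,\beta,K,R$ and $L_R$.
\end{lemma}

\begin{proof}
1. Take $B(x,r)=\int_{-R}^r(f(x,s)-K)^+ds$, so that $B\ge0$, $B(x,u_0)=0$ and $p=(v-K)^+$. Lemma~\ref{L:energy} applies: for a.e.\ $t$ the $H^1$ function $\zeta p$ lies between $0$ and $\zeta(v-\beta)^+\in H^1_0(\Om)$, and hence belongs to $H^1_0(\Om)$. We have
$$
\nabla v\cdot\nabla(\zeta^2p)=|\nabla(\zeta p)|^2-p^2|\nabla\zeta|^2\ge-p^2|\nabla\zeta|^2 .
$$
Also, with $L$ the constant in (P1) for $r=\max\{R,\|u\|_\infty\}$,
$$
p^2=2\int_{-R}^u(f(x,s)-K)^+\,\partial_sf(x,s)\,ds\le2L\,B(x,u).
$$
Take $\zeta=\zeta_j$ and let $j\to\infty$. The bounded function $b(t)=\int_\Om\omega^2B(x,u(t))$ then satisfies $b(T)\le2L\int_0^Tb$ for a.e.\ $T$. By Gronwall's lemma $b=0$, so $v\le K$. The same argument for $-u$, with pressure function $-f(x,-\,\cdot\,)$, gives $v\ge-K$. The bound on $u$ follows from the choice of $R$.

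2. Fix a cutoff $\zeta$ equal to $1$ for $|x|\le\rho$ and to $0$ for $|x|\ge\rho+1$. Take $B(x,r)=\int_0^r(f(x,s)-\beta(x))\,ds$, so that $p=v-\beta$. By Young's inequality,
$$
\nabla v\cdot\nabla(\zeta^2p)\ge\tfrac12\zeta^2|\nabla v|^2-\tfrac12\bigl|\zeta\nabla\beta-2p\nabla\zeta\bigr|^2 .
$$
Since $p$, $B(x,u)$ and $B(x,u_0)$ are bounded in terms of $K,R,L_R$, Lemma~\ref{L:energy} gives the first estimate in \eqref{e:est}.

3. Put $d(t)=v(t+h)-v(t)$. By \eqref{e:key}, and \eqref{e:id} with $\phi=\zeta^2d(t)$,
$$
\int_0^T\!\!\int_\Om\zeta^2d^2\le-L_R\int_0^T\!\!\int_\Om\Bigl(\int_t^{t+h}\nabla v\,d\tau\Bigr)\cdot\nabla(\zeta^2d).
$$
Apply Step~2 on $\Om_{\rho+1}\times(0,T+1)$. The two factors on the right have $L^2$ norms on $\Om_{\rho+1}\times(0,T)$ at most $Ch$ and $C$, respectively. This proves the second estimate.
\end{proof}

\begin{remark}\label{R:zero}
In \cite[Definition~5.3]{FS} the $L^2H^1$ condition on $v$ is written locally in the open interval $(0,\infty)$. This gives the same solutions. Indeed, for such a solution and a.e.\ $\tau>0$, the function $u(\cdot+\tau)$ satisfies Definition~\ref{D:weak} with datum $u(\tau)$, and $\|u(\tau)\|_\infty\le\|u\|_\infty$. So \eqref{e:est} bounds $\nabla v$ on $\Om_\rho\times(\tau,\tau+T)$ independently of $\tau$, and we may let $\tau\downarrow0$.
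\end{remark}

\begin{theorem}[Uniqueness]\label{T:uniq}
Problem \eqref{e:P} has at most one weak solution.
\end{theorem}

\begin{proof}
Let $u_1,u_2$ be weak solutions, and let $L$ be the constant in \eqref{e:key} for their ranges. Put $w=u_1-u_2$, $d=v_1-v_2$ and $Z(t)=\int_0^td\,d\tau$. By \eqref{e:id} with $s=0$, for a.e.\ $t$,
\begin{equation}\label{e:Z}
\int_\Om\nabla Z(t)\cdot\nabla\phi=-\int_\Om w(t)\,\phi .
\end{equation}
The choice $\phi=\zeta_j^2Z(t)$ and Young's inequality give
$$
\tfrac12\int_\Om\zeta_j^2|\nabla Z|^2\le\int_\Om\omega^2\bigl(|wZ|+2Z^2\bigr).
$$
So $E(t):=\int_\Om\omega^2|\nabla Z(t)|^2$ is essentially bounded on bounded intervals. The choice $\phi=\zeta_j^2d(t)$, together with $wd\ge d^2/L$ and Young's inequality, gives
$$
\frac12\frac{d}{dt}\int_\Om\zeta_j^2|\nabla Z|^2=-\int_\Om\zeta_j^2\,wd-2\int_\Om\zeta_j\,d\;\nabla Z\cdot\nabla\zeta_j\le L\,E(t).
$$
Integrating and letting $j\to\infty$, we get $E(T)\le2L\int_0^TE$. Hence $E=0$ by Gronwall's lemma, and $w=0$ by \eqref{e:Z}.
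\end{proof}

\section{Homogenization of Porous Medium Type Equations:\\ Arbitrary domains, arbitrary algebras and general initial data}\label{S:4}

Let $\cA$ be any algebra with mean value, and let $\beta$ be as in Section~\ref{S:3}. On $f:\Om\times\R^n\times\R\to\R$ we assume the following.
\begin{enumerate}
\item[\bf(H1)] $f(x,y,\cdot)$ is nondecreasing and satisfies (P1) and (P2) uniformly in $(x,y)$.
\item[\bf(H2)] For each $u$, the map $x\mapsto f(x,\cdot,u)$ takes its values in $\cA$ and is strongly measurable.
\end{enumerate}
Then $f$ extends to $\Om\times\cK\times\R$, where it still satisfies (H1). Define
\begin{gather*}
g(x,z,k):=\max\{s:f(x,z,s)\le k\},\qquad \bar g(x,k):=\int_\cK g(x,z,k)\,d\mm(z),\\
\bar f(x,u):=\min\{k:\bar g(x,k)\ge u\}.
\end{gather*}
The integrand is Borel, since $\{z:g(x,z,k)\ge s\}=\{z:f(x,z,s)\le k\}$ is closed. We write $f_\ve(x,u)=f(x,\frac{x}{\ve},u)$ and $g_\ve(x,k)=g(x,\frac{x}{\ve},k)$. For $\delta>0$ we put
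$$
g^\delta(x,z,k):=\frac1\delta\int_k^{k+\delta}g(x,z,l)\,dl,
$$
and define $g_\ve^\delta$ and $\bar g^\delta$ from $g_\ve$ and $\bar g$ in the same way.

\begin{lemma}\label{L:bar}
For all $k\in\R$ and $\delta>0$,
\begin{equation}\label{e:gconv}
g^\delta_\ve(\cdot,k)\wto\bar g^\delta(\cdot,k)\quad\text{in }L^\infty(\Om).
\end{equation}
Moreover, $\bar f$ is a pressure function and $\bar f(x,\bar g(x,k))=k$.
\end{lemma}

\begin{proof}
1. By (H1), $g(x,z,\cdot)$ is right-continuous, satisfies $f(x,z,g(x,z,k))=k$, and tends to $\pm\infty$ at $\pm\infty$ uniformly in $(x,z)$. Also, for each $N$ there is an $R$ such that
\begin{equation}\label{e:g}
|g(x,z,k)|\le R,\qquad g(x,z,k')-g(x,z,k)\ge\frac{k'-k}{L_R}\qquad(-N\le k\le k'\le N).
\end{equation}
For $|l|\le N$, the number $g(x,z,l)+R$ is the length of $\{s\in[-R,R]:f(x,z,s)\le l\}$. Taking $N\ge|k|+\delta$ and averaging in $l$, we obtain
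$$
g^\delta(x,z,k)=-R+\int_{-R}^R\chi\Bigl(\frac{f(x,z,s)-k}{\delta}\Bigr)ds,\qquad\chi(r):=\min\{1,(1-r)^+\}.
$$
The integrand is a Lipschitz function of $s$ with values in $L^\infty(\Om;\cA)$, so $g^\delta(\cdot,\cdot,k)\in L^\infty(\Om;\cA)$. Lemma~\ref{L:mean} and Fubini's theorem give \eqref{e:gconv}.

2. Right-continuity, uniform divergence at $\pm\infty$ and \eqref{e:g} pass from $g$ to $\bar g$. Thus $\bar f$ is well defined and nondecreasing, satisfies (P2), and $\bar f(x,\bar g(x,k))=k$. It is measurable in $x$, because $\bar g=\lim_{\delta\downarrow0}\bar g^\delta$ is, and $\bar f(x,u)\le k$ if and only if $\bar g(x,k)\ge u$.

For (P1), given $r$, choose $N$ with $|\bar f|\le N$ on $\Om\times[-r,r]$. If $|u|,|u'|\le r$ and $k=\bar f(x,u)\le k'<\bar f(x,u')$, then $u\le\bar g(x,k)$ and $\bar g(x,k')<u'$. So $k'-k\le L_R(u'-u)$, and we let $k'\uparrow\bar f(x,u')$.
\end{proof}

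For the corrector we need one more hypothesis, which says that $\bar g(x,\cdot)$ and $\bar f(x,\cdot)$ are mutually inverse bijections of $\R$.
\begin{enumerate}
\item[\bf(H3)] For a.e.\ $x$, the function $\bar g(x,\cdot)$ is continuous.
\end{enumerate}
Below, convergence in $L^1_\loc$ means convergence in $L^1(D)$ for every bounded measurable $D\subseteq Q$. Thus it holds up to $t=0$ and up to $\partial\Om$.

\begin{lemma}\label{L:sandwich}
Let $v\in L^\infty(Q)$. Suppose that, along a sequence $\ve\to0$, we have $w_\ve\wto w$ in $L^\infty(Q)$ and $f_\ve(x,w_\ve)\to v$ in $L^1_\loc$. Then $\bar f(x,w)=v$ a.e. If {\rm(H3)} holds, then also $w_\ve-g_\ve(x,v)\to0$ in $L^1_\loc$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and let $\kappa=\delta\lfloor v/\delta\rfloor$. This function takes finitely many values, and $\kappa\le v<\kappa+\delta$. Put
$$
a_\ve=g_\ve^\delta(x,\kappa-2\delta),\qquad b_\ve=g_\ve^\delta(x,\kappa+2\delta).
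$$
Applying \eqref{e:gconv} on each level set of $\kappa$, we find
$$
a_\ve\wto a\ge\bar g(x,v-3\delta),\qquad b_\ve\wto b\le\bar g(x,v+3\delta).
$$
By monotonicity, $a_\ve\le g_\ve(x,v)\le b_\ve$. Where $|f_\ve(x,w_\ve)-v|<\delta$, we have $\kappa-\delta<f_\ve(x,w_\ve)<\kappa+2\delta$, and therefore $a_\ve\le w_\ve\le b_\ve$ as well. On a bounded set $D$, the measure of the remaining points tends to zero, and all these functions are uniformly bounded. Hence $a\le w\le b$ a.e., and
$$
\limsup_{\ve\to0}\int_D|w_\ve-g_\ve(x,v)|\le\int_D(b-a)\le\int_D\bigl(\bar g(x,v+3\delta)-\bar g(x,v-3\delta)\bigr).
$$
Applying $\bar f(x,\cdot)$ to $a\le w\le b$ gives $|\bar f(x,w)-v|\le3\delta$. Now let $\delta\downarrow0$. Under (H3), the last integral tends to zero by dominated convergence.
\end{proof}

\begin{theorem}\label{T:main}
Let $\Om\subseteq\R^n$ be open and assume {\rm(H1)} and {\rm(H2)}. Let $u_{0,\ve}$ be bounded in $L^\infty(\Om)$, with $u_{0,\ve}\wto\bar u_0$. Let $u_\ve$ be a weak solution of \eqref{e:P} with pressure function $f_\ve$ and initial datum $u_{0,\ve}$. Then \eqref{e:hom} has a unique weak solution $\bar u$, and, as $\ve\to0$,
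$$
u_\ve\wto\bar u\quad\text{in }L^\infty(Q),\qquad f_\ve(x,u_\ve)\to\bar f(x,\bar u)\quad\text{in }L^1_\loc .
$$
If {\rm(H3)} holds, then also
$$
u_\ve-g\bigl(x,\tfrac{x}{\ve},\bar f(x,\bar u)\bigr)\to0\quad\text{in }L^1_\loc .
$$
\end{theorem}

\begin{proof}
1. Put $v_\ve=f_\ve(x,u_\ve)$. By (H1), the constants $K$, $R$ and $L_R$ in Lemma~\ref{L:est} can be chosen independently of $\ve$. So \eqref{e:max} and \eqref{e:est} hold uniformly.

Fix a cutoff $\zeta$ and $T>0$, and extend $\zeta(v_\ve-\beta)$ by zero outside $\Om\times(0,T)$. These functions are uniformly bounded and supported in a fixed compact set. By \eqref{e:est}, their $L^2$ distance to their translates in $x$ and $t$ tends to zero with the translation, uniformly in $\ve$. These are the hypotheses of the Kolmogorov--Riesz theorem \cite[Theorem~4.26]{Br}, so the family is relatively compact in $L^2$. By a diagonal argument, every sequence $\ve\to0$ has a subsequence along which
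$$
u_\ve\wto u,\qquad v_\ve\to v\ \text{ in }L^1_\loc,\qquad
\zeta(v_\ve-\beta)\rightharpoonup\zeta(v-\beta)\ \text{ in }L^2(0,T;H^1_0(\Om))
$$
for all $\zeta$ and $T$.

2. Lemma~\ref{L:sandwich} gives $v=\bar f(x,u)$. The identity \eqref{e:weak} is linear in $(u,v,u_0)$, so it passes to the limit. Thus $u$ is a weak solution of \eqref{e:hom}. By Lemma~\ref{L:bar} and Theorem~\ref{T:uniq} it is the only one, so the whole family converges. The corrector statement is the second assertion of Lemma~\ref{L:sandwich}, with $w_\ve=u_\ve$.
\end{proof}

We finish by checking that the theorems of \cite{FS} are special cases. Their pressure functions satisfy (H1), (H2) and one of the following conditions; see also Remark~\ref{R:reading}.
\begin{itemize}
\item \emph{Type 1.} For $y\in\R^n$, $f(x,y,\cdot)$ is strictly increasing. Its inverse $y\mapsto g(x,y,k)$ belongs to $\cA$, and the mean value $\mu(x,k)$ of this function is continuous in $k$.
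\item \emph{Type 2.} $f=h(x,y)F(u)+S(x,y)$, where $h,S\in L^\infty(\Om;\cA)$, $h\ge\delta_0>0$, and $F$ is nondecreasing and locally Lipschitz with $F(\pm\infty)=\pm\infty$. For each discontinuity point $\alpha$ of the right-continuous inverse $G$ of $F$, and all $(x,k)$,
\begin{equation}\label{e:null}
\mm\bigl(\{z\in\cK:\alpha h(x,z)+S(x,z)=k\}\bigr)=0 .
\end{equation}
\end{itemize}

\begin{corollary}[{containing \cite[Theorems~6.1 and~7.1]{FS}}]\label{C:FS}
Let $\Om$ be any open set and $\cA$ any algebra with mean value. Let $f$ satisfy {\rm(H1)} and {\rm(H2)} and be of type~1 or~2. Suppose that either $u_0\in L^\infty(\Om;\cA)$, or $u_0(x,y)=g(x,y,\phi_0(x))$ with $\phi_0\in L^\infty(\Om)$. Put $\bar u_0(x)=M(u_0(x,\cdot))$. Then the entropy solutions of \eqref{e:eq}--\eqref{e:data} converge weak star in $L^\infty(Q)$ to the entropy solution of \eqref{e:hom}, and \eqref{e:corr} holds.
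\end{corollary}

\begin{proof}
1. We check (H3). For type~1, let $\tilde g(x,\cdot,k)$ be the continuous extension to $\cK$ of $y\mapsto g(x,y,k)$. By density, $f(x,z,\tilde g(x,z,k))=k$. Hence $\tilde g(x,z,k)\le g(x,z,k)\le\tilde g(x,z,k')$ for $k<k'$. Integrating and letting $k'\downarrow k$ shows that $\bar g=\mu$, which is continuous in $k$.

For type~2, $g=G((k-S)/h)$. Since $G$ has countably many discontinuities, \eqref{e:null} shows that, for each $(x,k)$, the function $g(x,z,\cdot)$ is continuous at $k$ for $\mm$-a.e.\ $z$. Dominated convergence gives (H3).

2. We check that $u_0(x,\frac{x}{\ve})\wto\bar u_0$. For $u_0\in L^\infty(\Om;\cA)$ this is Lemma~\ref{L:mean}. For well-prepared data, apply Lemma~\ref{L:sandwich} to $w_\ve=g_\ve(x,\phi_0)$. Every weak star limit point $w$ satisfies $\bar f(x,w)=\phi_0$, so $w_\ve\wto\bar g(x,\phi_0)$ by (H3). The same argument on $\R^n$, with the slow variable of $f$ frozen and $\phi_0$ constant, shows that $M(g(x,\cdot,k))=\bar g(x,k)$. Thus the limit is $\bar u_0$.

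3. By \cite[Definition~5.4]{FS}, an entropy solution is a weak solution, with additional inequalities imposed only when the pressure function is not strictly increasing. So Theorem~\ref{T:main} applies to the $u_\ve$. By (H3), $\bar f(x,\cdot)$ is strictly increasing, so $\bar u$ is the entropy solution of \eqref{e:hom}.
\end{proof}

\begin{remark}\label{R:reading}
The continuity assumptions on $f$ and $g$ in \cite{FS} must be read with some uniformity in $y$. We have used only two consequences of that reading, and the statements in \cite{FS} need both.

The first is the strong measurability in (H2). It is used in \cite{FS} whenever a function built from $f$ serves as a two-scale test function. It holds if $f$ is continuous in $x$ uniformly in $y$, and it is automatic for continuous $f$ if $\cA$ is separable. Pointwise continuity alone is not enough. Take $\Om=(1,2)$, the almost periodic functions, and $f=u/(2+\cos(y/x))$. Then $f_\ve=u/(2+\cos(1/\ve))$, and the solutions with datum $\sin\pi x$ and $\beta=0$ have no limit.

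The second is the continuity of $\mu(x,\cdot)$ for type~1. It is immediate if $g$ is continuous in $k$ uniformly in $y$. Without it, the equation $\mu(x,\bar f(x,u))=u$, which defines $\bar f$ in \cite{FS}, has no solution for some $u$. For example, if $n=1$ and $f=\operatorname{sgn}(u)(|u|-1)^++e^{-y^2}u$, then $\mu$ jumps at $k=0$. The first two convergences in Theorem~\ref{T:main} hold even in that case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{AFS} L.~Ambrosio, H.~Frid and J.~Silva, \emph{Multiscale Young measures in homogenization of continuous stationary processes in compact spaces and applications}, J. Funct. Anal. \textbf{256} (2009), 1962--1997.

\bibitem{ACM} B.~Andreianov, C.~Canc\`es and A.~Moussa, \emph{A nonlinear time compactness result and applications to discretization of degenerate parabolic-elliptic PDEs}, arXiv:1504.03891.

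\bibitem{Br} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{Da} A.~Damlamian, \emph{How to homogenize a nonlinear diffusion equation: Stefan's problem}, SIAM J. Math. Anal. \textbf{12} (1981), 306--313.

\bibitem{EGHN} R.~Eymard, T.~Gallou\"et, D.~Hilhorst and Y.~Na\"{\i}t Slimane, \emph{Finite volumes and nonlinear diffusion equations}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{32} (1998), 747--761.

\bibitem{FS} H.~Frid and J.~Silva, \emph{Homogenization of degenerate porous medium type equations in ergodic algebras}, arXiv:1305.2185 (2013).

\bibitem{FSV} H.~Frid, J.~Silva and H.~Versieux, \emph{Homogenization of a generalized Stefan problem in the context of ergodic algebras}, arXiv:1305.4167.

\bibitem{Pa} S.~Patrizi, \emph{Stochastic homogenization of a porous-medium type equation}, arXiv:2209.06342.

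\bibitem{Va} J.~L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, Oxford, 2007.

\bibitem{Vi} A.~Visintin, \emph{Homogenization of a doubly nonlinear Stefan-type problem}, SIAM J. Math. Anal. \textbf{39} (2007), 987--1017.

\bibitem{Wo} J.~L. Woukeng, \emph{Homogenization in algebras with mean value}, arXiv:1207.5397.

\bibitem{ZK} V.~V. Zhikov and E.~V. Krivenko, \emph{Homogenization of singularly perturbed elliptic operators}, Mat. Zametki \textbf{33} (1983), 571--582; English transl., Math. Notes \textbf{33} (1983), 294--300.

\end{thebibliography}

\end{document}
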